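\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bD}{\mathbf D}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Nuc}{\mathbf{Nuc}^\infty}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
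\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\an}{\mathrm{an}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\fil}{\mathrm{fil}}
\newcommand{\Kinf}{K^{\mathrm{inf}}}
\DeclareMathOperator*{\colim}{colim}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}
\title{The $K$-theory of nuclear modules over a Banach ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the $K$-theory modulo $n$ of nuclear bornological modules over an arbitrary commutative Banach ring containing $1/n$. It agrees with algebraic $K$-theory in positive degrees, and it is the cohomology of a sheaf with explicit stalks on the Berkovich spectrum. This extends the theorems of Suslin, Fischer and Prasolov to rings with both Archimedean and non-Archimedean points. The main step is a continuity theorem that holds for all Banach rings and all $n$. We also show that the analytic $K$-theory of $\Z$ with its Euclidean norm is $K(\Z)$, and we describe the rigidification of bornological modules over every Banach ring, which settles a question of Kelly and Mukherjee.
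\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this article, we calculate the localising invariants that Kelly and Mukherjee \cite{KM} attach to Banach rings. Their construction starts from the derived category $\bD(R)$ of complete bornological modules over a base Banach ring $R$. Its rigidification $\bD(R)^\rig$ is the full subcategory generated under colimits by the colimits of $\Q$-indexed diagrams of trace-class maps. Let $(-)^\rig$ be right adjoint to the inclusion. For an algebra $A$ in $\bD(R)$ and a localising invariant $E$, one puts
\[
\Nuc(A)=\Mod_{A^\rig}(\bD(R)^\rig),\qquad E^\an(A)=E^\cont(\Nuc(A)),
\]
where $E^\cont$ is Efimov's extension of $E$ to dualisable categories \cite{Ef1}.

This definition applies to every Banach ring. It includes $\Z$ with its Euclidean norm, rings of convergent power series with integer coefficients, and the hybrid rings used to study degenerations of complex manifolds. The Berkovich spectrum $\cM(A)$ of such a ring has Archimedean points that converge to non-Archimedean ones. Calculations of $K^\an$ have so far used either a formal model or homotopies along complex discs, and neither is available here. Our main result determines $K^\an$ with finite coefficients in this generality. We write $\cH(x)$ for the completed residue field at $x\in\cM(A)$, and $\Kinf$ for the fibre of the cyclotomic trace $K\to TC$.

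\begin{thmA}
Let $A$ be a commutative unital Banach ring in which $n$ is invertible.
\begin{enumerate}
\item The map $K_i(A;\Z/n)\to K^\an_i(A;\Z/n)$ is an isomorphism for $i\geq1$.
\item The spectrum $K^\an(A)/n$ is the spectrum of global sections of a sheaf $\mathcal K$ on $\cM(A)$ with stalks
\[
\mathcal K_x\simeq\begin{cases}K(\cH(x))/n&\text{if $x$ is non-Archimedean,}\\ KO/n&\text{if $x$ is real,}\\ KU/n&\text{if $x$ is complex.}\end{cases}
\]
\end{enumerate}
Part (2) holds for every $n\geq1$, invertible or not, if $K$ is replaced by $\Kinf$.
\end{thmA}

Trivially valued points count as non-Archimedean. The base $R$ may be any Banach ring over which $A$ is an algebra, for instance $\Z$ or $A$ itself. The two parts together are a statement about the algebraic $K$-theory of the abstract ring $A$. If $\cM(A)$ has finite covering dimension, they give a spectral sequence
\begin{equation}\label{eq:ss}
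H^p(\cM(A),\pi_q\mathcal K)\Longrightarrow K_{q-p}(A;\Z/n),\qquad q-p\geq1 .
\end{equation}

The stalks are found by a continuity theorem. The \emph{completed colimit} of a filtered system of Banach rings with contractive maps is the separated completion of the algebraic colimit for the limit seminorm. Let $\cL(A)$ be the ring of $\N\times\N$-matrices over $A$ with absolutely summable entries.

\begin{thmB}
Let $n\geq1$ and $F=\Kinf/n$. For every unital Banach $R$-algebra $A$, commutative or not, there is a natural equivalence $F^\an(A)\simeq F(\cL(A))$. This functor sends completed colimits to colimits of spectra.
\end{thmB}

When the topology of the ring is discrete, we obtain an integral result.

\begin{thmC}
Let $R$ be a discrete Banach ring, and let $E$ be a localising invariant that commutes with $\omega_1$-filtered colimits, such as $K$, $THH$ or $TC$. Then $E(R)\simeq E^\cont(\bD(R)^\rig)$. In particular, $K^\an(\Z)\simeq K(\Z)$ for the Euclidean norm on $\Z$.
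\end{thmC}

All three theorems rest on a description of the rigidification. Kelly and Mukherjee embed the derived category $\bD(\mathsf{Nuc}^\infty(\C))$ of infinitely nuclear spaces into $\bD(\C)^\rig$, and leave open whether this is an equivalence \cite[\S6.3]{KM}.

\begin{thmD}
For every Banach ring $R$, the category $\bD(R)^\rig$ is generated by sequential colimits of projective Banach modules along factorisably trace-class maps. In particular, $\bD(\mathsf{Nuc}^\infty(\C))\simeq\bD(\C)^\rig$.
\end{thmD}

The idea behind Theorem B is as follows. Since $F$ commutes with products of additive categories, all classes in a given degree come from a single class $u$ over a finitely presented non-unital ring $U$. Nilinvariance then gives a homomorphism $\phi\colon U\to M_d(U^2)$ that fixes $u$. On a small representation of $U$, the iterates of $\phi$ converge to zero as in Newton's method, and their direct sum is an Eilenberg swindle. A second Newton iteration, for approximate cocycles, proves part (1) of Theorem A.

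We do not determine the rational part of $K^\an$ for non-discrete rings. When $n$ is not invertible, our results reduce $K^\an/n$ to $TC^\an/n$, which we do not calculate.

\subsection*{Relation to earlier work}

For adic rings, Efimov \cite{Ef2} identifies the $K$-theory of nuclear modules with $\varprojlim K(R/I^m)$, integrally. C\'ordova Fedeli \cite{CF} and Kelly--Mukherjee \cite[\S8]{KM} prove such a formula for truncating invariants that commute with products, and we take this pair of hypotheses from them. Andreychev \cite{And} proves descent on analytic adic spaces. For Tate rings, the condensed analogue of Theorem A follows from these results and the rigidity theorems of Gabber \cite{Gab} and Clausen--Mathew--Morrow \cite{CMM}.

On complex manifolds, Clausen and Scholze show that the $K$-theory of nuclear modules becomes $KU$-cohomology once it is made homotopy invariant \cite{Cla}. Stabilisation by operator ideals is studied in \cite{CT,DM}. For complex Banach algebras, \eqref{eq:ss} amounts to the theorems of Suslin \cite{Sus}, Fischer \cite{Fis} and Prasolov \cite{Pra}, combined with Novodvorskii's theorem \cite{Tay}. Our use of universal homotopies in Section~\ref{sec:comparison} adapts Suslin's method. Theorem B is analogous to the continuity properties of local cyclic homology \cite{Mey}.

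For general Banach rings, Scholze \cite{Sch} constructs a motivic $K$-theory by forcing connective $K$-theory to be a ball-invariant arc-sheaf. The role of completed colimits comes from that work. The invariant $K^\an$ is neither sheafified nor made homotopy invariant.

\subsection*{Conventions}

Norms are submultiplicative. The base ring $R$ is commutative and unital, and $\abs1\leq1$ in it and in its commutative unital Banach algebras. In Sections~\ref{sec:continuity} and~\ref{sec:comparison}, other rings need not be unital. Localising invariants take values in spectra, and $K$ is non-connective $K$-theory. We write $F_i=\pi_iF$.

Over a non-Archimedean base, \cite{KM} uses only ultrametric Banach modules. Our proofs apply to this convention too. In the definitions of $\ell^1$-modules and trace-class maps, one then reads sums of norms as suprema, and ``summable'' as ``tending to zero''. The only further change is noted in Section~\ref{sec:discrete}.

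\section{The rigidification as a category of almost modules}\label{sec:rig}

In this section, we describe $\bD(R)^\rig$ by an idempotent ideal of operators.

\subsection{Idempotent ideals}

Let $\cA$ be a small additive $\infty$-category, and let $\Mod(\cA)$ be the category of additive presheaves of spectra on it. An ideal $\cI$ of the homotopy category $h\cA$ is \emph{idempotent} if each map in $\cI$ is a composite of two maps in $\cI$. An \emph{$\cI$-telescope} is the colimit of a sequence of maps in $\cI$. Let $\Mod(\cA,\cI)\subseteq\Mod(\cA)$ be the localising subcategory generated by the $\cI$-telescopes. The next lemma is a form of the main result of \cite{HS}.

\begin{lemma}\label{lem:almost}
Let $\cI$ be an idempotent ideal.
\begin{enumerate}
\item The right orthogonal of $\Mod(\cA,\cI)$ consists of the $M$ with $\cI\cdot\pi_*M=0$.
\item There is a Verdier sequence $\Mod(\cA,\cI)\to\Mod(\cA)\to\Mod(\cA')$ of dualisable categories, where $\cA'$ is additive and $h\cA'=h\cA/\cI$.
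\item For an additive functor $\cA\to\mathcal B$, the image of $\Mod(\cA,\cI)$ generates $\Mod(\mathcal B,\cI')$, where $\cI'$ is the ideal generated by the image of $\cI$.
\end{enumerate}
\end{lemma}

\begin{proof}
By repeated factorisation, each map in $\cI$ factors through a telescope. So $\cI$ kills the homotopy of every object in the right orthogonal. The converse follows from the Milnor sequence. This proves (1), and (3) follows by comparing right orthogonals.

By (1), the right orthogonal is closed under sums and truncations. Hence the localisation $L$ onto it preserves colimits, and the objects $LP$ with $P\in\cA$ are connective compact generators of the quotient. Mapping into discrete modules shows that $\pi_0LP$ is the largest quotient of $\pi_0P$ killed by $\cI$. This proves (2).
\end{proof}

\subsection{Strictifying trace-class maps}

Let $\cP$ be the category of weighted modules $\ell^1(X,w)$ over $R$, with norm $\sum_x\abs{a_x}w_x$ and the usual bound on cardinalities. These modules are flat compact projective generators, and they are closed under tensor products \cite[\S3]{KM}. Thus $\bD(R)=\Mod(\cP)$. A map $f=(f_{yx})$ in $\cP$ is trace-class if and only if
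\[
\norm f_1=\sum_y\sup_x\,\abs{f_{yx}}\,w_y/w_x<\infty .
\]
The trace-class maps form an ideal $\cN$, complete for this norm, and $\norm{afb}_1\leq\norm a\norm f_1\norm b$. The ideal $\cF$ of maps that factor through a finite free module is dense in $\cN$.

Let $\cJ$ be the largest idempotent ideal contained in $\cN$, that is, the sum of all such ideals. It consists of the maps that extend to a diagram of trace-class maps in $\cP$ indexed by the dyadic numbers in $[0,1]$. We have $\cF\subseteq\cJ$ and $\cJ\otimes\cJ\subseteq\cJ$.

\begin{theorem}\label{thm:rig}
We have $\bD(R)^\rig=\Mod(\cP,\cJ)$.
\end{theorem}

\begin{proof}
A $\cJ$-telescope is the colimit of a diagram of trace-class maps indexed by the positive dyadic numbers. This ordered set is isomorphic to $\Q$, so telescopes lie in $\bD(R)^\rig$.

For the converse, a \emph{complex} will be a bounded complex in $\cP$. Let $\cN(X,Y)$ be the Hom-complex of termwise trace-class maps. By flatness, $H_0\cN(X,Y)=\pi_0\mathrm{Map}(R,X^\vee\otimes Y)$. Let $\mathcal T$ be the ideal of chain maps that factor, up to homotopy, through a transition map $M_\alpha\to M_\beta$ with $\alpha<\beta$ of some $\Q$-indexed diagram of trace-class maps in $\bD(R)$. It contains the identity of every complex of finite rank. Since the unit is compact, every trace-class map in $\bD(R)$ factors through a complex. Subdividing $[\alpha,\beta]$, we see that $M_\alpha\to M_\beta$ factors through a map in $\mathcal T$. We also see that every map in $\mathcal T$ is homotopic to a composite of two termwise trace-class maps in $\mathcal T$. It suffices to show that each map in $\mathcal T$ factors through an object of $\Mod(\cP,\cJ)$, since $\colim M_\alpha$ is then a sequential colimit of such objects.

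Call a chain map \emph{good} if it has the form $gh+\partial s$, where $g,h\in\mathcal T$ and $g,h,s$ are termwise trace-class. We claim that for a good map $f$ there is an $s_1$, with $\norm{s_1}_1$ as small as we like, such that $f-\partial s_1$ is equal to a composite of two good maps. Write $g\simeq g_1g_2$ and $h\simeq h_1h_2$ with termwise trace-class factors in $\mathcal T$. Since $\cN$ is an ideal, $f=(g_1g_2)(h_1h_2)+\partial s'$ with $s'$ termwise trace-class. Write $s'=s_0+s_1$, with $s_0$ termwise in $\cF$ and $s_1$ small. Then $\partial s_0=ab$ for chain maps $a,b$ through a contractible complex of finite rank. Therefore
\[
f-\partial s_1=\begin{pmatrix}g_1g_2&a\end{pmatrix}\begin{pmatrix}h_1h_2\\ b\end{pmatrix},
\]
and both factors are good.

Now let $f\colon X_0\to X_1$ lie in $\mathcal T$. We may assume that it is good. Apply the claim repeatedly. At stage $k$ we have complexes $X_\alpha$ for $\alpha\in2^{-k}\Z\cap[0,1]$, with good maps between consecutive ones. We choose the next modifications so small that each of the finitely many composites $X_\alpha\to X_\beta$ changes by the boundary of a homotopy of trace norm at most $2^{-k}$. The composites then converge. Their limits form a strictly commuting diagram of termwise trace-class chain maps, indexed by the dyadic numbers, whose map $X_0\to X_1$ is homotopic to $f$. All components of this diagram lie in $\cJ$.

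Truncate the diagram brutally to a finite range of degrees that contains the terms of $X_0$ and $X_1$. Then $f$ factors through $\colim_kX_{1-2^{-k}}$, which is a finite extension of shifts of $\cJ$-telescopes.
\end{proof}

This proves Theorem D. Indeed, the image of $\bD(\mathsf{Nuc}^\infty(\C))$ is closed under colimits \cite[\S6.3]{KM}, and it contains the $\cJ$-telescopes.

\subsection{Algebras}

Let $A$ be a connective algebra in $\bD(R)$. Let $\cP_A$ be the additive $\infty$-category of $A$-modules $P\otimes A$ with $P\in\cP$, and let $\cJ_A$ be the ideal generated by the image of $\cJ$. The functor $(-)^\rig$ preserves colimits by Lemma~\ref{lem:almost}, so it is $\bD(R)^\rig$-linear by rigidity \cite[Chapter 1, \S9]{GR}. The unit of the adjunction $\Nuc(A)\rightleftarrows\Mod(\cP_A)$ is therefore an equivalence on free modules, and hence on all modules. Lemma~\ref{lem:almost}(3) now gives
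\[
\Nuc(A)\simeq\Mod(\cP_A,\cJ_A).
\]

Fix $X=\Z\times\N$ with weights $w_{(i,m)}=2^{-i}$, and put $P=\ell^1(X,w)$. A trace-class map factors through a countable weighted module, and such a module is a retract of $P$. So we may replace $\cP$ by the countable weighted modules, or by $P$ alone. Put
\[
B_A=\pi_0\mathrm{End}_A(P\otimes A),\qquad J_A=\cJ_A(P\otimes A,P\otimes A)\subseteq B_A .
\]
If $F$ is truncating, then Lemma~\ref{lem:almost}(2) gives a natural equivalence
\begin{equation}\label{eq:ideal}
F^\an(A)\simeq\mathrm{fib}\bigl(F(B_A)\to F(B_A/J_A)\bigr).
\end{equation}

\section{Localising invariants of discrete Banach rings}\label{sec:discrete}

In this section, we prove Theorem C. Suppose that $\abs a\geq c>0$ for all nonzero $a\in R$. We use countable weighted modules with weights $w_x=2^{-i(x)}$, where $i(x)\in\Z$. Put $\cD=\Mod(\cP,\cJ)$ and $\cD_0=\Mod(\cP,\cF)$. The second category is generated by the unit, so it is the derived category of the abstract ring $R$. We have to show that $E^\cont(\cD/\cD_0)=0$.

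\subsection{Reduction to filtered maps}

We say that $f$ \emph{raises the filtration by $m$} if $f_{yx}\neq0$ implies $i(y)\geq i(x)+m$. Since $R$ is discrete, a bounded map raises the filtration by some $m\in\Z$. For the same reason:
\begin{equation}\label{eq:rows}
\parbox{0.8\textwidth}{for every $m$, a trace-class map raises the filtration by $m$ after finitely many of its rows are deleted.}
\end{equation}
Let $\cP^\fil\subseteq\cP$ consist of the \emph{filtered} maps, those that raise the filtration by $0$. Put $\cJ^\fil=\cJ\cap\cP^\fil$ and $\cF^\fil=\cF\cap\cP^\fil$.

\begin{lemma}
Every map in $\cF^\fil$ factors in $\cP^\fil$ through a module of finite rank. The ideals $\cF^\fil$ and $\cJ^\fil$ are idempotent.
\end{lemma}

\begin{proof}
Let $h=ab$ be filtered, where the middle module has finite rank. Give this module such a high filtration that $b$ is filtered. By \eqref{eq:rows}, there is a projection $e$ onto finitely many coordinates such that $(1-e)a$ is filtered. Then $h=eh+(1-e)ab$ factors as required.

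Now let $f=f_1f_2$ be filtered, with $f_1,f_2\in\cJ$. Deleting finitely many rows gives $g_1,g_2\in\cJ^\fil$ with $f-g_1g_2\in\cF^\fil$.
\end{proof}

Let $\cD_0^\fil\subseteq\cD^\fil\subseteq\Mod(\cP^\fil)$ be the subcategories defined by these ideals.

\begin{lemma}\label{lem:fil}
We have $E^\cont(\cD^\fil/\cD_0^\fil)\simeq E^\cont(\cD/\cD_0)$.
\end{lemma}

\begin{proof}
Let $Q(1)$ be the module $Q$ with $i$ increased by $1$, and let $\tau\colon Q\to Q(1)$ be the identity matrix. Then $\cP(Q',Q)=\colim_m\cP^\fil(Q',Q(m))$. So $\Mod(\cP)$ is the localisation of $\Mod(\cP^\fil)$ given by the colimit-preserving functor $M\mapsto\colim_mM(m)$. Both subcategories are stable under the twist. By Lemma~\ref{lem:almost}(3), we obtain strongly continuous localisations $\cD^\fil\to\cD$ and $\cD_0^\fil\to\cD_0$. It suffices to show that their kernels agree.

The first kernel is generated by the cones $M/\tau$ of $\cJ^\fil$-telescopes $M$. By \eqref{eq:rows}, a transition map of $M$ has the form $h+\tau g$, with $h\in\cF^\fil$ and $g$ filtered. The map that $\tau g$ induces on cones is null-homotopic. So $M/\tau$ is a sequential colimit of objects of $\cD_0^\fil$, and it lies in the second kernel.
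\end{proof}

\subsection{A swindle adapted to the weights}

\begin{proof}[Proof of Theorem C]
The countably generated idempotent ideals $\cI$ between $\cF^\fil$ and $\cJ^\fil$ form an $\omega_1$-filtered poset with union $\cJ^\fil$. Put $\cD_\cI=\Mod(\cP^\fil,\cI)$. By Lemma~\ref{lem:almost}(2), $E^\cont(\cD^\fil)$ is the colimit of the $E^\cont(\cD_\cI)$. In view of Lemma~\ref{lem:fil}, it suffices to show that $E^\cont$ vanishes on each inclusion
\[
\iota\colon\cD_\cI/\cD_0^\fil\to\cD^\fil/\cD_0^\fil .
\]

For an interval $I\subseteq\Z$, let $Q_I$ be the part of $Q$ with $i(x)\in I$. Taking the corresponding block $f_I$ of a filtered map makes this a functor on $\cP^\fil$. Since $\cI$ is countably generated, there is a summable function $\mu\colon\Z\to\R_{>0}$ such that every $f\in\cI$ satisfies $\norm{f_I}_1\leq C_f\,\mu(I)$ for all $I$. To construct it, sum the norms of the rows of each generator over $i(y)=i$, and take a convergent positive combination of these functions and $2^{-\abs i}$. Since $\cI$ is idempotent, we even have
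\begin{equation}\label{eq:mass}
\norm{f_I}_1\leq C'_f\,\mu(I)^2 .
\end{equation}

Split each non-empty interval as $I=I^-\sqcup\{m_I\}\sqcup I^+$ with $\mu(I^\pm)\leq\mu(I)/2$. Let $\Pi$ be the set of non-empty intervals obtained from $\Z$ by repeated splitting, including $\Z$ itself. The intervals at depth $k$ are disjoint and have mass at most $2^{-k}\mu(\Z)$. Hence $\sum_{I\in\Pi}\mu(I)^2<\infty$. Each integer lies in only finitely many $I\in\Pi$, and it equals $m_I$ for exactly one of them. (In the ultrametric convention, $\mu$ tends to zero, and we take $m_I$ to be a point where $\mu$ is maximal on $I$.)

Using $\ell^1$-sums, define endofunctors of $\cP^\fil$ by
\[
\sigma(Q)=\bigoplus_{I\in\Pi}Q_I,\qquad\sigma^\pm(Q)=\bigoplus_{I\in\Pi}Q_{I^\pm},\qquad\gamma(Q)=\bigoplus_{I\in\Pi}Q_{\{m_I\}} .
\]
They preserve modules of finite rank. By \eqref{eq:mass}, they send $\cI$ into $\cN$, and hence into $\cJ^\fil$ because $\cI$ is idempotent. So they induce strongly continuous functors with the same source and target as $\iota$. The functor induced by $\gamma$ is zero, since $\gamma(\cI)\subseteq\cF^\fil$ by \eqref{eq:rows}.

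The functor $\sigma$ has a natural filtration, split on each object, with graded pieces $\sigma^+,\gamma,\sigma^-$. By the construction of $\Pi$, we also have $\sigma\cong\mathrm{id}\oplus\sigma^+\oplus\sigma^-$. Additivity gives $E^\cont(\iota)=E^\cont(\gamma)=0$.
\end{proof}

\section{A continuity theorem for Banach rings}\label{sec:continuity}

In this section, we prove Theorem B for a class of invariants that contains $\Kinf/n$.

\subsection{Tame invariants}

We evaluate localising invariants on additive categories by passing to bounded complexes.

\begin{definition}
A localising invariant $F$ is \emph{tame} if it is truncating, commutes with filtered colimits of additive categories, and the maps $F_i(\prod_j\cA_j)\to\prod_jF_i(\cA_j)$ are surjective for all families of additive categories.
\end{definition}

\begin{proposition}
The invariant $\Kinf/n$ is tame. It agrees with $K/n$ on $\Z[1/n]$-linear categories.
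\end{proposition}

\begin{proof}
It is truncating by \cite{DGM}. It commutes with the stated colimits because $TC/n$ preserves colimits of connective cyclotomic spectra \cite[\S2]{CMM}. Both $K$ and $THH$ commute with products of additive $\infty$-categories \cite{CF}; see also \cite{KaW}. The statement for $THH$ also follows from the one for $K$, since $THH$ is the relative $K$-theory of a highly connected split square-zero extension in a range of degrees \cite{DMc}. Homotopy fixed points, and homotopy orbits of connective spectra under a circle action, commute with products. Hence so does $TC$. Finally, $THH/n$ and $TC/n$ vanish on $\Z[1/n]$-linear categories.
\end{proof}

For the rest of this section, $F$ is tame. For a non-unital ring $I$, let $F(I)$ be the fibre of $F(I^+)\to F(\Z)$, where $I^+=\Z\ltimes I$. By Land and Tamme \cite{LT}, $F$ sends extensions of rings to fibre sequences and vanishes on nilpotent rings. In particular, \eqref{eq:ideal} says that $F^\an(A)\simeq F(J_A)$.

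\begin{lemma}\label{lem:morita}
The corner embedding $I\to M_r(I)$ induces an equivalence on $F$. If $v,v'$ are multipliers of $I$ with $v'v=1$, then $a\mapsto vav'$ induces the identity on $F_*(I)$. An orthogonal sum of two homomorphisms induces the sum of the two maps.
\end{lemma}

\begin{proof}
Let $e=e_{11}$ and $S=\Z e\oplus\Z(1-e)\oplus M_r(I)$. The subcategory that Lemma~\ref{lem:almost} attaches to $SeS$ is generated by $eS$, so $F(eSe)\simeq F(SeS)$. Removing the summand $F(\Z)$ gives $F(I)\simeq F(SeS\cap M_r(I))$, and this ideal contains $M_r(I)^2$. The second claim follows from the first \cite[Proposition 2.2.6]{Cor}. The third holds because $F$ preserves finite products.
\end{proof}

We identify $F(M_r(I))$ with $F(I)$ from now on.

\subsection{A self-similar universal class}

Fix a degree $i$.

\begin{proposition}\label{prop:universal}
There are a free non-unital ring $T$ on finitely many generators, a finitely generated ideal $\fr\subseteq T$ with quotient $U$, and a class $u\in F_i(U)$ with the following properties.
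\begin{enumerate}
\item For every ring $I$, each class in $F_i(I)$ equals $\alpha_*u$ for some $r$ and some homomorphism $\alpha\colon U\to M_r(I)$.
\item There is a homomorphism $\phi\colon T\to M_d(T^2)$ with $\phi(\fr)\subseteq M_d(T\fr)$, such that the induced map $U\to M_d(U)$ fixes $u$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(U_j,u_j)$ run through the isomorphism classes of finitely presented non-unital rings with a class $u_j\in F_i(U_j)$. The family $(u_j)$ lifts to the product of the categories of finite free $U_j^+$-modules. By compatibility with filtered colimits, the lift comes from the endomorphism ring $\prod_jM_{r_j}(U_j^+)$ of one object. Splitting off $\prod_jM_{r_j}(\Z)$ gives a class over $\prod_jM_{r_j}(U_j)$ with components $u_j$. This class comes from a class $u$ over a finitely presented ring $U$. Every class over any ring is the image of some $u_j$, so (1) holds.

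The map $T^2/T\fr\to U$ has square-zero kernel and image $U^2$. It is therefore an equivalence on $F$. Apply (1) to the preimage of $u$ to get a homomorphism $U\to M_d(T^2/T\fr)$. Lifting the images of the generators gives $\phi$.
\end{proof}

Let $B$ be a Banach ring. We norm matrices over $B$ by the sum of the norms of their entries. Then $\cL(B)$ is a Banach ring. By Lemma~\ref{lem:morita}, every injection between countably infinite index sets induces the same identification on $F_*\cL(B)$. In particular, the corner embedding $\cL(B)\to\cL\cL(B)$ is an equivalence on $F$.

For a homomorphism $\alpha\colon T\to B$, let $\abs\alpha$ be the largest norm of the image of a generator. Define $\alpha_k\colon T\to M_{d^k}(B)$ by
\[
\alpha_0=\alpha,\qquad\alpha_{k+1}=M_d(\alpha_k)\circ\phi .
\]
Since $\phi$ has no linear terms, there is a $C\geq1$, depending only on $\phi$, such that $\abs{\alpha_{k+1}}\leq C\abs{\alpha_k}^2$ whenever $\abs{\alpha_k}\leq1$. Put $\varepsilon_0=1/(2C)$. If $\abs\alpha\leq\varepsilon_0$, then $\abs{\alpha_k}\leq2^{-2^k}$. So there is a homomorphism
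\begin{equation}\label{eq:sigma}
\sigma=\bigoplus_{k\geq0}\alpha_k\colon T\to\cL(B),\qquad\text{and}\qquad\sigma=\alpha\oplus\bigl(M_d(\sigma)\circ\phi\bigr)
\end{equation}
after a bijection of index sets.

\begin{lemma}\label{lem:small}
If $\alpha\colon U\to B$ satisfies $\abs\alpha\leq\varepsilon_0$, then $\alpha_*u$ vanishes in $F_i\cL(B)$.
\end{lemma}

\begin{proof}
Every $\alpha_k$ factors through $U$, and hence so does $\sigma$. By \eqref{eq:sigma}, we have $\sigma_*u=\alpha_*u+\sigma_*\phi_*u=\alpha_*u+\sigma_*u$.
\end{proof}

\subsection{Completed colimits}

\begin{theorem}\label{thm:continuity}
Let $(B_j)$ be a filtered system of Banach rings with contractive maps, and let $B$ be its completed colimit. Then $\colim_jF\cL(B_j)\simeq F\cL(B)$.
\end{theorem}

\begin{proof}
We may assume that the system is indexed by a directed set. Suppose first that $B=0$. A class in $F_i\cL(B_j)$ is $\alpha_*u$ for some $\alpha\colon U\to M_r\cL(B_j)$. By dominated convergence, $\abs\alpha\leq\varepsilon_0$ after increasing $j$. By Lemma~\ref{lem:small}, the class vanishes in $F_i\cL\cL(B_j)\cong F_i\cL(B_j)$.

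In general, let $C_m$ be the Banach ring of bounded families $(b_j)_{j\geq m}$, with $b_j\in B_j$, that satisfy
\[
\lim_j\,\sup_{j'\geq j}\,\norm{b_{j'}-b_j}_{B_{j'}}=0 .
\]
These rings form a filtered system under restriction. Taking the limit defines $C_m\to B$, whose kernel consists of the families with $\norm{b_j}\to0$. Each $b\in B$ has a lift of norm at most $2\norm b$. Indeed, write $b=\sum_kc_k$ with $c_k\in B_{j_k}$ and $\sum\norm{c_k}\leq2\norm b$, and put $b_j=\sum_{j_k\leq j}c_k$. So the extension remains exact after applying $\cL$. The kernels have completed colimit zero. By the first case,
\[
\colim_mF\cL(C_m)\simeq F\cL(B).
\]

Constant families define a map of systems $\kappa_m\colon B_m\to C_m$. Evaluation at $m$ is a left inverse of $\kappa_m$, so $\colim F_i\cL(\kappa_m)$ is injective. For surjectivity, let $\Pi_m$ be the ring of bounded families $(y_l)_{l\geq m}$ with $y_l\in C_l$. Let $\Pi_m^0$ be its ideal of families with $\norm{y_l}\to0$. Consider the homomorphisms
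\[
\delta,\delta'\colon C_m\to\Pi_m,\qquad\delta(b)_l=(b_j)_{j\geq l},\qquad\delta'(b)_l=\kappa_l(b_l).
\]
They agree modulo $\Pi_m^0$, by the definition of $C_m$. So for $x\in F_i\cL(C_m)$, the difference $\delta_*x-\delta'_*x$ comes from $F_i\cL(\Pi_m^0)$. By the first case, it vanishes after restriction to $\Pi_l$ for some $l$. Projecting to the component $C_l$ shows that the restriction of $x$ lies in the image of $\kappa_l$.
\end{proof}

\begin{corollary}\label{cor:closure}
Let $\fa\subseteq B$ be an ideal with a complete norm $\norm{-}'$ such that $\norm a\leq\norm a'$ and $\norm{ba}'\leq\norm b\,\norm a'$. Let $\bar\fa$ be its closure. Then $F\cL(\fa)\simeq F\cL(\bar\fa)$.
\end{corollary}

\begin{proof}
The norms $\norm a+\varepsilon\norm a'$ on $\fa$ are submultiplicative and equivalent to $\norm{-}'$. Their completed colimit as $\varepsilon\to0$ is $\bar\fa$.
\end{proof}

\subsection{Passing to nuclear modules}

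For a Banach ring $S$, let $N(S)$ be the Banach ring of $X\times X$-matrices over $S$ with $\norm f_1<\infty$. It contains $\cL(S)$, placed on $\{0\}\times\N\subseteq X$.

\begin{lemma}\label{lem:ideals}
The inclusion $\iota\colon\cL(S)\to N$ is an equivalence on $F$ in each of the following cases:
\begin{enumerate}
\item $N=N(S)$;
\item $S$ is ultrametric, and $N$ is the ring of matrices whose entries tend to zero, with the supremum norm;
\item $S$ is $\R$ or $\C$ with norm $\abs{-}^s$ for some $0<s\leq1$, and $N$ is the ring of compact operators on $\ell^2(\N)$, with norm $\norm{-}^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (2) and (3), $N$ is the completed colimit of finite matrix rings over $S$. In (1), it is the completed colimit of the subrings of matrices supported on a finite set of rows, and these are split square-zero extensions of finite matrix rings. By Theorem~\ref{thm:continuity}, the corner $S\to N$ induces an equivalence $F\cL(S)\to F\cL(N)$. The two corner embeddings $\cL(S)\to\cL\cL(S)$ agree on $F_*$. So this isomorphism on homotopy groups is also the composite
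\[
F_*\cL(S)\xrightarrow{\iota_*}F_*(N)\to F_*\cL(N).
\]
The second map is split injective. Indeed, reading a matrix of operators as one operator gives a homomorphism $\cL(N)\to N$, whose restriction to the corner is a conjugation as in Lemma~\ref{lem:morita}. Hence both maps are isomorphisms.
\end{proof}

\begin{theorem}\label{thm:model}
Let $S$ be a unital Banach $R$-algebra.
\begin{enumerate}
\item There is a natural equivalence $F^\an(S)\simeq F\cL(S)$. It identifies $F(S)\to F^\an(S)$ with the map induced by the corner embedding.
\item Let $\fa\subseteq S$ be generated by central elements $g_1,\dots,g_l$. Let $A$ be a connective algebra such that $\pi_0A$ is the cokernel of $(g_1,\dots,g_l)\colon S^l\to S$ in the heart of $\bD(R)$. Then $F^\an(A)\simeq F^\an(S/\bar\fa)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The ring $B_S$ consists of the bounded operators on $P\otimes S$, and $N=N(S)$ is an ideal in it. The ideal $I=J_S+\fa N$ is dense in $N$, since it contains all matrices with finitely many nonzero rows. We claim that
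\begin{equation}\label{eq:dense}
F(N/I)=0 .
\end{equation}
We regard $N$ and $I$ also as ideals of maps between countable weighted modules over $S$.

A class $x\in F_i(N/I)$ is the image of $u$ under a homomorphism $U\to M_r(N/I)\cong N/I$. By density, this lifts to $\alpha\colon T\to N$ with $\abs\alpha\leq\varepsilon_0$ and $\alpha(\fr)\subseteq I$. Form $\sigma\colon T\to\cL(N)\to N$ as in \eqref{eq:sigma}. It suffices to show that $\sigma(\fr)\subseteq I$. For then $\sigma$ induces $U\to N/I$, and $\sigma_*u=x+\sigma_*u$.

Let $\rho$ be the diagonal matrix whose entries are the finitely many generators of $\fr$. Since $\phi(\fr)\subseteq M_d(T\fr)$, we can write $\phi(\rho)=a\,\rho^{\oplus m}\,b$ for some $m$, with rectangular matrices $a$ over $T$ and $b$ over $T^+$. Thus $\alpha_{k+1}(\rho)=\alpha_k(a)\,\alpha_k(\rho)^{\oplus m}\,\alpha_k(b)$. There is a constant $c\geq1$ with $\norm{\alpha_k(a)}\leq c\,2^{-2^k}$ and $\norm{\alpha_k(b)}\leq c$ in the operator norm. By induction,
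\[
\alpha_k(\rho)=a_k\,\alpha(\rho)^{\oplus m^k}\,b_k,\qquad\norm{a_k}\leq2c^k2^{-2^k},\qquad\norm{b_k}\leq c^k .
\]
Let $Y$ be the disjoint union of sets $Y_k$ with $m^k$ elements. For $t\in[0,1]$, let $v_t$ be the weight on $Y$ with value $c^{-k}(c^{2k}2^{-2^k})^t$ on $Y_k$. The identity matrix $\ell^1(Y,v_t)\to\ell^1(Y,v_{t'})$ is trace-class for all $t<t'$. Hence the identity matrix $D\colon\ell^1(Y,v_0)\to\ell^1(Y,v_1)$ lies in $\cJ$. We obtain a factorisation
\[
\sigma(\rho)=\Bigl(\bigoplus_ka_k\Bigr)\circ\bigl(\alpha(\rho)\otimes D\bigr)\circ\Bigl(\bigoplus_kb_k\Bigr)
\]
in which the outer maps are bounded. The middle map lies in $I$, because $\cJ\otimes\cJ\subseteq\cJ$ and tensor products of trace-class maps are trace-class. This proves \eqref{eq:dense}.

For $\fa=0$, we get $F^\an(S)\simeq F(J_S)\simeq F(N)\simeq F\cL(S)$ from \eqref{eq:ideal} and Lemma~\ref{lem:ideals}. These equivalences are compatible with the corner $S$. This proves (1).

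In (2), we have $B_A=B_S/\fa B_S$ and $J_A=J_S/(J_S\cap\fa B_S)$. The surjection from $I/\fa N=J_S/(J_S\cap\fa N)$ onto $J_A$ has square-zero kernel. So $F^\an(A)\simeq F(N/\fa N)$ by \eqref{eq:dense}. Give $\fa$ the quotient norm $\inf\sum_j\norm{g_j}\norm{s_j}$, taken over all expressions $\sum_jg_js_j$. Then $\fa N=N(\fa)$. By Lemma~\ref{lem:ideals} and Corollary~\ref{cor:closure}, we have $FN(\fa)\simeq FN(\bar\fa)$. Hence $F(N/\fa N)\simeq FN(S/\bar\fa)\simeq F^\an(S/\bar\fa)$.
\end{proof}

Theorem B follows from Theorems~\ref{thm:continuity} and~\ref{thm:model}(1). Note that $F^\an(A)=F(J_A)$ commutes with filtered colimits of connective algebras. So part (2) also covers the derived dagger affinoid algebras of \cite{KM} that are defined by finitely many equations: on such an algebra, $F^\an$ takes the same value as on the Banach completion of $\pi_0$.

\section{Descent over the Berkovich spectrum}\label{sec:descent}

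In this section, we prove part (2) of Theorem A. We first treat a point.

\subsection{Complete valued fields}

\begin{proposition}\label{prop:fields}
Let $k$ be a complete valued field, and let $F=\Kinf/n$. If $k$ is non-Archimedean, then $F(k)\simeq F\cL(k)$. If $k$ is $\R$ or $\C$, then $F\cL(k)$ is $KO/n$ or $KU/n$, respectively.
\end{proposition}

\begin{proof}
The algebraic $K$-theory of the ring of compact operators is $KU$ in the complex case \cite{SW} and $KO$ in the real case \cite{KW}. So the Archimedean cases follow from Lemma~\ref{lem:ideals}(3).

Let $k$ be non-Archimedean, with valuation ring $k^\circ$. Put $I=\{a:\abs a\leq\varepsilon\}$ for some $0<\varepsilon<1$. Then $\cL(k)/M_\infty(k)=\cL(I)/M_\infty(I)$. So it suffices to prove that $F(I)$ and $F\cL(I)$ vanish.

The pair $(k^\circ,I)$ is henselian. By \cite[Theorem A]{CMM}, its relative connective $K$-theory agrees with its relative $TC$ modulo $n$. The negative $K$-groups of $k^\circ$ vanish \cite{KMo}. So do those of $k^\circ/I$, which is a field modulo a nil ideal. Hence $F(I)=0$.

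By nilinvariance, $F\cL(I)$ does not depend on $\varepsilon$. In degree $i$, take $\varepsilon\leq\varepsilon_0$, and let $N$ be the ring of Lemma~\ref{lem:ideals}(2) for $S=I$. All elements of $M_r(N)$ have supremum norm at most $\varepsilon_0$. By Lemma~\ref{lem:small}, the injection $F_i(N)\to F_i\cL(N)$ is zero. Hence $F_i\cL(I)\cong F_i(N)=0$.
\end{proof}

\subsection{The sheaf}

Consider the overconvergent functions on a closed disc and on the complement of an open disc:
\[
\cO_{\leq r}=\colim_{\varrho>r}R\{t/\varrho\}\quad(r\geq0),\qquad\cO_{\geq s}=\colim_{\varrho<s}R\{\varrho/t\}[t]\quad(s>0).
\]
Here braces denote $\ell^1$-algebras of power series. These algebras are flat and lie in $\bD(R)^\rig$. They have the following standard properties; see \cite{BM} and \cite[Lecture V]{CS}.
\begin{enumerate}
\item They are idempotent $R[t]$-algebras.
\item If $r<s$, then $\cO_{\leq r}\otimes_{R[t]}\cO_{\geq s}=0$.
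\item If $s\leq r$, then this tensor product is the ring of overconvergent Laurent series on $s\leq\abs t\leq r$, and it is the cofibre of $R[t]\to\cO_{\leq r}\oplus\cO_{\geq s}$.
\end{enumerate}
The proofs work over any $R$. Each tensor product is the cofibre of multiplication by $t-t'$ on a ring of series in two variables. In (2), a geometric series inverts $t-t'$. In (1) and (3), one divides by $t-t'$ with remainder. This costs a factor that is linear in the exponents, which overconvergence absorbs.

\begin{theorem}\label{thm:sheaf}
Let $A$ be a commutative unital Banach $R$-algebra. For every localising invariant $E$, there is a sheaf $\mathcal E_A$ on $\cM(A)$ with global sections $E^\an(A)$, natural for contractive homomorphisms. If $E$ is tame, then its stalk at $x$ is $E^\an(\cH(x))$.
\end{theorem}

\begin{proof}
The idempotent algebras in $\Nuc(A)\subseteq\Mod_A(\bD(R))$ are the closed subsets of a locale \cite[Lecture V]{CS}. For $f\in A$, base change the algebras above along $t\mapsto f$. Properties (1)--(3) and overconvergence are exactly the relations that define a map from this locale to $[0,\infty]$. The map lands in $[0,\norm f]$. Together, these maps define a map to the compact Hausdorff space
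\[
Q=\prod_{f\in A}[0,\norm f]\supseteq\cM(A).
\]
Let $A_Z$ be the idempotent algebra of a closed subset $Z\subseteq Q$, and put $E(Z)=E^\cont(\Mod_{A_Z}\Nuc(A))$. The restriction functors for $Z_1\subseteq Z_1\cup Z_2$ and for $Z_1\cap Z_2\subseteq Z_2$ are strongly continuous localisations with equivalent kernels. So $Z\mapsto E(Z)$ has the Mayer--Vietoris property. The same is true of
\[
\mathcal E_A(Z)=\colim_{Z'}E(Z'),
\]
where $Z'$ runs through the closed neighbourhoods of $Z$. This functor is also continuous along closed neighbourhoods. It therefore defines a sheaf on $Q$ \cite[Theorem 7.3.4.9]{HTT}, with global sections $E^\an(A)$.

Fix $x\in Q$. Let $\lambda$ consist of a finite set of elements $f\in A$, radii $r_f>x(f)$, and radii $0<s_f<x(f)$ for those $f$ with $x(f)>0$. Put
\[
S_\lambda=A\{t_f/r_f,\,s_fu_f\},\qquad\fa_\lambda=(t_f-f,\,u_ff-1).
\]
Boxes $Z$, defined by intervals in finitely many coordinates, form a basis of neighbourhoods of $x$. For a box, $A_Z$ is connective and $E(Z)=E^\an(A_Z)$. The system of the $\pi_0A_Z$ is interleaved with the system of the cokernels $S_\lambda/\fa_\lambda$ in the heart.

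Let $H$ be the completed colimit of the Banach rings $S_\lambda/\bar\fa_\lambda$. In $H$ we have $\norm f\leq x(f)$ for all $f\in A$. If $x(f)>0$, then $f$ is invertible and $\norm{f^{-1}}\leq x(f)^{-1}$. So $\norm{fh}=x(f)\norm h$ for all $h\in H$. The fractions $f/g$ with $x(g)>0$ are dense in $H$. It follows that if $H\neq0$, then $x\in\cM(A)$ and $H=\cH(x)$. Conversely, if $x\in\cM(A)$, then $H$ maps to $\cH(x)$ and is nonzero.

If $x\notin\cM(A)$, then $\norm1<1$ in some $S_\lambda/\bar\fa_\lambda$. So $\fa_\lambda$ contains a unit, and $A_Z=0$ for some neighbourhood $Z$ of $x$. Hence the sheaf is supported on $\cM(A)$. If $x\in\cM(A)$ and $E$ is tame, then Theorems~\ref{thm:model} and~\ref{thm:continuity} give
\[
(\mathcal E_A)_x\simeq\colim_\lambda E^\an(S_\lambda/\bar\fa_\lambda)\simeq E^\an(\cH(x)).\qedhere
\]
\end{proof}

Part (2) of Theorem A follows from Theorem~\ref{thm:sheaf} and Proposition~\ref{prop:fields}.

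\section{Comparison with algebraic \texorpdfstring{$K$}{K}-theory}\label{sec:comparison}

In this section, $A$ is a commutative unital Banach ring containing $1/n$. Chains and homology have coefficients in $\Z/n$. For a non-unital ring $I$, let $GL_r(I)$ be the kernel of $GL_r(I^+)\to GL_r(\Z)$. We shall prove the following.

\begin{theorem}\label{thm:homology}
The inclusion $GL(M_\infty(A))\to GL(\cL(A))$ is an isomorphism on homology.
\end{theorem}

We first explain why this implies part (1) of Theorem A. For a non-unital algebra $I$ over $k=\Z[1/n]$, write $K(I)$ for the relative $K$-theory $K(k\ltimes I,I)$. Then $K(I)/n\simeq(\Kinf/n)(I)$. The next lemma is due to Charney \cite{Cha} and Suslin \cite[\S1]{Sus}.

\begin{lemma}\label{lem:charney}
The map $BGL(I)\to\Omega^\infty_0K(I)$ is an isomorphism on homology.
\end{lemma}

\begin{proof}
The group $I^r$ is acyclic. So all sections of the projection from the affine group $GL_r(I)\ltimes I^r$ to $GL_r(I)$ induce the same map on homology. Hence conjugation by the elementary matrices $e_{j,r+1}(\lambda)$ and $e_{r+1,j}(\lambda)$, for $\lambda\in k$, fixes the image of $H_*(GL_r(I))$ in $H_*(GL(I))$. By Whitehead's lemma, $GL(k)$ acts trivially on $H_*(GL(I))$. Now apply the comparison theorem for spectral sequences to the fibration $BGL(I)\to BGL(k\ltimes I)\to BGL(k)$ and the corresponding split fibration of $K$-theory spaces.
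\end{proof}

Theorem~\ref{thm:homology} and the lemma show that $\tau_{\geq1}K(A)\to\tau_{\geq1}K(\cL(A))$ is an equivalence modulo $n$. The map on $K_0$ is an isomorphism by the usual density argument. Indeed, almost idempotent finite matrices are corrected by iterating $e\mapsto3e^2-2e^3$, nearby idempotents are conjugate, and invertible matrices are approximated by finite invertible ones. So the map on $K_i(-;\Z/n)$ is an isomorphism for $i\geq1$. By Theorem~\ref{thm:model}(1), this is part (1) of Theorem A.

\subsection{Approximate cocycles}

An \emph{approximate $q$-simplex} in a group is any family $(g_{ab})_{0\leq a<b\leq q}$ of its elements. We put $g_{aa}=1$. These families form a simplicial set. The \emph{exact} simplices, those with $g_{ab}g_{bc}=g_{ac}$, form the nerve of the group. We use unnormalised chains.

\begin{lemma}\label{lem:carrier}
Let $\Gamma_q$, for $q\geq0$, be groups with coface maps $\delta^j\colon\Gamma_{q-1}\to\Gamma_q$. Let $N'_q\subseteq N_q$ be normal subgroups, preserved by the coface maps, with $N_q/N'_q$ acyclic. Let $\iota_q=(g_{ab})$ be approximate $q$-simplices in $\Gamma_q$ that are exact modulo $N_q$ and satisfy $d_j\iota_q=\delta^j\iota_{q-1}$. Then there are chains $p_q$ and $h_q$ of approximate simplices in $\Gamma_q$ with $p_0=\iota_0$ and
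\[
\partial p_q=\sum_j(-1)^j\delta^jp_{q-1},\qquad\partial h_q=\iota_q-p_q-\sum_j(-1)^j\delta^jh_{q-1}.
\]
The simplices of $p_q$ are exact modulo $N'_q$. Each simplex $(g'_{ab})$ of $p_q$ or $h_q$ satisfies $g'_{ab}\in g_{\theta(a)\theta(b)}N_q$ for some monotone map $\theta$ to $[q]$.
\end{lemma}

\begin{proof}
Let $Y_q$ be the simplicial set of pairs $(\theta,(g'_{ab}))$ as in the last sentence. Let $Y'_q\subseteq Y_q$ consist of the simplices that are exact modulo $N'_q$. The projection $Y_q\to\Delta^q$ is a trivial Kan fibration. Reduction modulo $N'_q$ is a trivial Kan fibration from $Y'_q$ to the nerve of the category with objects $0,\dots,q$ and morphism sets $g_{ab}N_q/N'_q$ for $a\leq b$. This category is isomorphic to $[q]\times B(N_q/N'_q)$. So $Y_q$ and $Y'_q$ are acyclic. By induction on $q$, we can choose $p_q$ in $Y'_q$ and then $h_q$ in $Y_q$.
\end{proof}

Put $G_r=GL_r(\cL(A))$. Its elements are matrices indexed by $\{1,\dots,r\}\times\N$. For a finite set $Y$ of indices, let $G_Y\subseteq G_r$ be the corresponding copy of $GL_{\abs Y}(A)$. Let $G_r^0$ be the union of the $G_Y$. The \emph{size} and the \emph{defect} of an approximate simplex $\sigma$ in $G_r$ are
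\[
\max_{a,b}\norm{g_{ab}^{\pm1}-1}\qquad\text{and}\qquad\epsilon(\sigma)=\max_{a,b,c}\norm{g_{ab}g_{bc}-g_{ac}} .
\]
For a subgroup $G$, let $C(G;\varrho,\varepsilon)$ be the complex spanned by the approximate simplices in $G$ of size at most $\varrho$ and defect at most $\varepsilon$. We fix $r$ and an integer $q_0$. All chain maps and homotopies below are defined in degrees at most $q_0$.

We apply Lemma~\ref{lem:carrier} as follows. Let $\Sigma_q$ be a set of approximate $q$-simplices of bounded size, with these sets closed under faces. A \emph{germ} is a function on $\{\sigma\in\Sigma_q:\epsilon(\sigma)\leq\varepsilon\}$, considered up to decreasing $\varepsilon>0$. The group $\Gamma_q$ will consist of germs, and $\iota_q$ is the tautological simplex. Faces do not increase the defect, so they induce coface maps. Each identity in the lemma involves only finitely many germs. So evaluating $p_q$ and $h_q$ on simplices of small enough defect gives a chain map $p$ and a homotopy $h$ between $p$ and the inclusion. In all our applications, the germs in $N_q$ equal $1$ on exact simplices. Hence $p$ and $h$ send exact chains to exact chains.

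\begin{lemma}\label{lem:improve}
For each $\varrho$, there are $\varepsilon_1>0$ and $c\geq1$, independent of $Y$, with the following property. For $\varepsilon\leq\varepsilon_1$ and every $\varepsilon'>0$, there is a chain map
\[
C(G_Y;\varrho,\varepsilon)\to C(G_Y;\varrho+1,\varepsilon')
\]
that is homotopic to the inclusion inside $C(G_Y;\varrho+1,c\varepsilon)$. The map and the homotopy preserve exact chains.
\end{lemma}

\begin{proof}
Let $\Sigma_q$ be the disjoint union, over all $Y$, of the sets of approximate simplices in $G_Y$ of size at most $\varrho+1$. Let $\Gamma_q$ be the group of germs $\gamma$, with $\gamma(\sigma)\in G_Y$ on the component $Y$, such that $\gamma^{\pm1}-1$ is bounded. Define $N_q$ and $N'_q$ by the conditions $\norm{\gamma-1}=O(\epsilon)$ and $\norm{\gamma-1}=O(\epsilon^2)$. The quotient $N_q/N'_q$ is the additive group $O(\epsilon)/O(\epsilon^2)$. It is a $\Z[1/n]$-module, and hence acyclic.

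We obtain $p$, $h$ and a constant $c\geq1$ such that, for a simplex $\sigma$ of size $\varrho'\leq\varrho+1$ and small defect $\epsilon$,
\[
p\sigma\in C(G_Y;\varrho'+c\epsilon,c\epsilon^2),\qquad h\sigma\in C(G_Y;\varrho'+c\epsilon,c\epsilon).
\]
Choose $\varepsilon_1\leq1/(2c)$ so that this holds for $\epsilon\leq\varepsilon_1$. Then $p$ halves the defect, and under iteration the size grows by at most $2c\varepsilon\leq1$ in total. For large $l$, the map $p^l$ and the homotopy $\sum_{j<l}hp^j$ are as required.
\end{proof}

\begin{lemma}\label{lem:straighten}
Fix $\varrho$.
\begin{enumerate}
\item For each $Y$ and each $\eta>0$, there are an $\varepsilon'>0$ and a chain map $C(G_Y;\varrho,\varepsilon')\to C(G_r^0;\varrho+1,0)$ that is homotopic to the inclusion inside $C(G_r^0;\varrho+1,\eta)$. The homotopy preserves exact chains.
\item There is an $\eta>0$ such that every exact cycle of degree less than $q_0$ that bounds in $C(G_r;\varrho,\eta)$ vanishes in $H_*(GL(\cL(A)))$.
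\end{enumerate}
\end{lemma}

\begin{proof}
In (1), let $\Sigma_q$ consist of the approximate simplices in $G_Y$ of size at most $\varrho$, and put $D=A$. In (2), use those in $G_r$, and put $D=\cL(A)$. Let $S_q$ be the ring of germs of bounded functions $\Sigma_q\to D$. Let $\fm_q$ be its ideal of germs $y$ for which $\sup_{\epsilon(\sigma)\leq\varepsilon}\norm{y(\sigma)}$ tends to zero with $\varepsilon$. Take $\Gamma_q=GL(S_q)$, $N_q=GL(\fm_q)$ and $N'_q=1$. The ring $\fm_q$ is the algebraic colimit of the Banach rings $\fm_{q,\varepsilon}$ of such functions on $\{\epsilon\leq\varepsilon\}$, and their completed colimit is zero.

We check that $GL(\fm_q)$ is acyclic. By Lemma~\ref{lem:charney}, it suffices that $K_i(\fm_q)$ be uniquely $n$-divisible for $i\geq1$. In (1), $\fm_q$ is commutative, and it is henselian by the contraction principle. So Gabber's rigidity theorem \cite{Gab} applies. In (2), an isomorphism $\cL(D)\cong D$ gives a homomorphism $\cL(\fm_{q,\varepsilon})\to\fm_{q,\varepsilon}$ whose restriction to the corner is a conjugation. So $K(\fm_{q,\varepsilon})/n\to K(\cL(\fm_{q,\varepsilon}))/n$ is injective on homotopy groups. Theorem~\ref{thm:continuity} now gives $K(\fm_q)/n=0$.

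Thus Lemma~\ref{lem:carrier} gives a chain map $p$ with values in exact chains, and a homotopy $h$. In (1), only finitely many additional indices occur, and we place them in the complement of $Y$. The bounds hold for small $\varepsilon'$ because the germs in $N_q$ tend to $1$. In (2), let $z=\partial y$ with $z$ exact. Then $z=\partial(py+hz)$, and the chain $py+hz$ is exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homology}]
We treat degree $i$ and take $q_0=i+1$. The subgroup $G_r^0$ is dense in $G_r$. Indeed, if we truncate $g-1$ and $g^{-1}-1$ to a large finite set of indices, we obtain two matrices whose products are close to $1$, and which are therefore invertible.

Let $y$ be an exact chain in $G_r$ of size at most $\varrho$, and let $\varepsilon>0$. Replace each of the finitely many group elements $g$ in $y$ by a close enough $g'\in G_Y$, for one large $Y$, with $g'=g$ if $g\in G_r^0$. This gives a chain $y'\in C(G_Y;\varrho+1,\varepsilon)$, and the replacement commutes with $\partial$. It is homotopic to the identity inside $C(G_r;\varrho+1,\varepsilon)$. To see this, use the prism $\Delta^q\times\Delta^1$, with labels $g'_{ab}$ on $\Delta^q\times\{1\}$ and labels $g_{ab}$ on all other edges.

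For surjectivity, let $y$ be a cycle. We make the choices in the following order. Take $\eta$ from Lemma~\ref{lem:straighten}(2) for the size $\varrho+3$. Take $\varepsilon_1$ and $c$ from Lemma~\ref{lem:improve} for the size $\varrho+1$. Choose $\varepsilon\leq\min(\varepsilon_1,\eta/c)$, and then $Y$ and $y'$. Finally, take $\varepsilon'$ from Lemma~\ref{lem:straighten}(1) for $Y$, $\eta$ and the size $\varrho+2$. Applying the maps of Lemmas~\ref{lem:improve} and~\ref{lem:straighten}(1) to $y'$ gives an exact cycle in $G_r^0$. It is homologous to $y$ in $C(G_r;\varrho+3,\eta)$, and hence in $GL(\cL(A))$.

For injectivity, let $z$ be an exact cycle in $G_r^0$ with $z=\partial y$ for an exact chain $y$ in $G_r$. Then $z=\partial y'$. The same two maps send $y'$ to an exact chain in $G_r^0$. Its boundary is homologous to $z$ in $G_r^0$, because the homotopies preserve exact chains.
\end{proof}

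This completes the proof of Theorem A.

\subsection{Applications}

Sheaves on a compact Hausdorff space of finite covering dimension have convergent Postnikov towers, and their equivalences are detected on stalks \cite[\S7.2]{HTT}. This gives the spectral sequence \eqref{eq:ss}, as well as the following Oka principle.

\begin{corollary}\label{cor:oka}
Let $A\to A'$ be a contractive homomorphism of commutative unital Banach rings containing $1/n$, where $\cM(A)$ has finite covering dimension. Suppose that $\cM(A')\to\cM(A)$ is injective and induces isomorphisms on completed residue fields. Then the sheaf $\mathcal K$ of $A'$ is the restriction of that of $A$. If the map of spectra is also surjective, then $K_i(A;\Z/n)\cong K_i(A';\Z/n)$ for $i\geq1$.
\end{corollary}

\begin{example}
Give $\Z[1/n]$ the norm $\norm a=\max(1,\abs a_\infty)$ for $a\neq0$, and let $0<r<1$. Let $A$ be the ring of Laurent series $\sum a_jt^j$ over $\Z[1/n]$ with $\sum\norm{a_j}r^j<\infty$. Its spectrum lies in the affine line over $\Z$, so it has finite dimension \cite{LP}. The non-Archimedean points form the spectrum of $\Z[1/n]((t))$ with its $t$-adic norm. The remaining points are
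\[
f\mapsto\abs{f(r^{1/s}e^{\sqrt{-1}\,\theta})}^s,\qquad(\theta,s)\in[0,\pi]\times(0,1].
\]
A segment $\{\theta\}\times[a,1]$ is the spectrum of $C([a,1],k)$ with the norm $\sup_s\abs{f(s)}^s$. Here $k=\R$ for $\theta\in\{0,\pi\}$, and $k=\C$ otherwise. By Corollary~\ref{cor:oka} and Suslin's calculation of $K(k)/n$, the sheaves $\pi_q\mathcal K$ with $q\geq0$ are constant on these segments. Their compactly supported cohomology on $[0,\pi]\times(0,1]$ therefore vanishes. For $i\geq1$, we conclude that
\begin{align*}
K_i(A;\Z/n)&\cong K_i\bigl(\Z[1/n]((t));\Z/n\bigr)\\
&\cong K_i(\Z[1/n];\Z/n)\oplus K_{i-1}(\Z[1/n];\Z/n),
\end{align*}
where the second isomorphism comes from localisation and Gabber's theorem.
\end{example}

\end{document}
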